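\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Valuated matroid bases with intersection constraints:\\
One slack vector and one price-raising algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwamasa and Takazawa (2020) considered five problems in which a sum of valuated
matroids or M-convex functions is minimized while the intersection of the chosen
bases is constrained or charged. They proved these problems tractable by separate
reductions to valuated independent assignment, valuated matroid intersection, and
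M${}^\natural$-convex submodular flow.

This paper gives a simpler proof, which uses none of these three frameworks.
A single slack vector turns four of the problems into the minimization of one
M-convex function under upper bounds on disjoint sums of variables, and the fifth
follows by interpolation. We then solve the common problem directly from the
exchange axiom. The only algorithm we quote is the unconstrained minimization of
one M-convex function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Weighted matroid intersection~\cite{Edm70,Fra81} asks for a cheapest set that is a
base of two given matroids. Motivated by recoverable robust optimization, Lendl,
Peis, and Timmermans~\cite{LPT} allowed the two bases to differ and prescribed
bounds on the size of their intersection. Iwamasa and Takazawa~\cite{IT} extended
their results from linear costs to the following class of nonlinear costs.

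Let $E$ be a finite set and $\chi_e$ the unit vector of $e\in E$. We abbreviate
$x-\chi_e+\chi_{e'}$ to $x-e+e'$ and call this operation an \emph{exchange}.
A function $h\colon\Z^E\to\R\cup\{+\infty\}$ with nonempty effective domain
$\dom h=\{x\mid h(x)<+\infty\}$ is \emph{M-convex}~\cite{Mbook} if, whenever
$x,y\in\dom h$ and $x(e)>y(e)$, some $e'$ with $x(e')<y(e')$ satisfies
\begin{equation}\label{eq:exc}
 h(x)+h(y)\ \ge\ h(x-e+e')+h(y+e-e').
\end{equation}
It is a \emph{valuated matroid}~\cite{DW92} if in addition
$\dom h\subseteq\{0,1\}^E$. We identify sets with their characteristic vectors.

Let $\omega_1,\dots,\omega_n$ be valuated matroids on a ground set $V$, and let
$f_1,f_2$ be M-convex functions with effective domains in $\Z_+^V$. Let $\I$ be the
family of independent sets of a matroid on $V$, let $k\in\Z_+$, and let $w\in\R^V$,
which we also regard as a linear function. The problems of~\cite{IT} are:
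\[
\begin{array}{lll}
({\rm V}_{=k}) & \text{Minimize }\ \omega_1(X_1)+\omega_2(X_2)
   & \text{subject to }\ |X_1\cap X_2|=k;\\[3pt]
({\rm V}_{\ge k}) & \text{Minimize }\ \omega_1(X_1)+\omega_2(X_2)
   & \text{subject to }\ |X_1\cap X_2|\ge k;\\[3pt]
({\rm V}_{\I}^n) & \text{Minimize }\ \sum_{i}\omega_i(X_i)
   & \text{subject to }\ \bigcap_{i}X_i\in\I;\\[3pt]
({\rm V}^n(w)) & \text{Minimize }\ \sum_{i}\omega_i(X_i)+w(\bigcap_{i}X_i); & \\[3pt]
({\rm M}_{\ge k}(w)) & \text{Minimize }\ f_1(x_1)+f_2(x_2)+w(x_1\wedge x_2)
   & \text{subject to }\ (x_1\wedge x_2)(V)\ge k.
\end{array}
\]
Here $\wedge$ is the componentwise minimum and $x(A)=\sum_{e\in A}x(e)$.
Our aim is a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{IT}}]\label{thm:main}
Problems $({\rm V}_{=k})$, $({\rm V}_{\ge k})$, and $({\rm V}_{\I}^n)$, as well as
$({\rm V}^n(w))$ with $w\ge0$, are solvable in strongly polynomial time.
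Problem $({\rm M}_{\ge k}(w))$ with $w\le 0$ is solvable in weakly polynomial time.
\end{theorem}

The proof in~\cite{IT}, which is the only one we know, has three branches. The
first applies Murota's algorithm for valuated independent
assignment~\cite{Mur96}. The second constructs an auxiliary matroid and a laminar
convex function, and applies valuated matroid intersection~\cite{Mur96}. The third
builds a network and applies a scaling algorithm for M${}^\natural$-convex
submodular flow~\cite{IMM05,IS03}.

We replace all three by one problem. Given an M-convex function $F$ on $\Z^E$, a
partition of $E$ into nonempty \emph{blocks} $E_v$ $(v\in U)$, and $b\in\Z^U$,
consider
\[
({\rm C})\qquad \text{Minimize }\ F(x)\qquad
\text{subject to }\ x(E_v)\le b(v)\quad(v\in U).
\]
Put $N=|E|$, and let $L\ge2$ bound the absolute values of the entries of $b$ and of
all vectors in $\dom F$.

\begin{theorem}\label{thm:C}
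Problem $({\rm C})$ can be solved with a number of arithmetic operations and
evaluations of $F$ that is polynomial in $N$ and $\log L$. For rational data, all
numbers that occur have polynomial encoding length.
\end{theorem}

Problem $({\rm C})$ is a case of minimizing a sum of two M-convex functions, so its
polynomial-time solvability is not new~\cite{IMM05,IS03}. Our contribution is the
proof, which is simpler in two respects.
\begin{itemize}
\item There is a single reduction, and it needs no new matroid or convexity lemma.
\item The intersection algorithms are not quoted. Two short lemmas take their
place, and only the first is needed for valuated matroids. They use no exchange
graph, no lemma on simultaneous exchanges, and no duality or proximity theorem.
\end{itemize}
We borrow ideas from Frank~\cite{Fra81}, Duan and Mehlhorn~\cite{DM15},
Megiddo~\cite{Meg79}, and V\'egh (see~\cite[Appendix B]{IT}), among others.
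Section~\ref{sec:relation} gives the details.

Section~\ref{sec:prel} collects the facts we need. Sections~\ref{sec:red}
and~\ref{sec:eq} derive Theorem~\ref{thm:main} from Theorem~\ref{thm:C}, which is
proved in Section~\ref{sec:alg}. Section~\ref{sec:disc} comments on the scope of
the argument.

\section{Preliminaries}\label{sec:prel}

As usual, a function is given by an evaluation oracle and one point of its
effective domain, and a matroid by an independence oracle. Solving a problem
includes detecting its infeasibility.

The sum $x(E)$ is constant on the effective domain of an M-convex function, and is
called its \emph{rank}. It is immediate from~\eqref{eq:exc} that M-convexity is
preserved by adding a linear function, by the substitution $x\mapsto-x$, by sums
over disjoint sets of variables, and by restriction to a box that meets the
effective domain. The indicator function of the bases of a matroid is M-convex, by
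the symmetric exchange property~\cite{Bru69}.

Call $x\in\dom h$ a \emph{local minimizer} of $h$ if no exchange at $x$ decreases
$h$. The next lemma is standard.

\begin{lemma}\label{lem:walk}
Let $x$ be a local minimizer of an M-convex function $h$, and let $y\in\dom h$.
Each $e$ with $y(e)>x(e)$ has a partner $e'$ with $y(e')<x(e')$, and each such $e'$
has such a partner $e$, for which $h(y-e+e')\le h(y)$. Hence
$\|y-x\|_1/2$ exchanges lead from $y$ to $x$ without ever increasing $h$. In
particular, $x$ minimizes $h$.
\end{lemma}
\begin{proof}
In either case~\eqref{eq:exc} supplies a partner with
$h(x)+h(y)\ge h(x+e-e')+h(y-e+e')$, and we have $h(x+e-e')\ge h(x)$. The exchange
reduces $\|y-x\|_1$ by two.
\end{proof}

We quote one algorithm, Shioura's domain reduction method.

\begin{lemma}[{\cite{Shi98}; see also \cite[Section 10.1]{Mbook}}]\label{lem:min}
An M-convex function $h$ with $\dom h\subseteq[-L,L]^E$ can be minimized in time
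polynomial in $|E|$ and $\log L$, given a point of $\dom h$. The algorithm accesses
$h$ only by testing membership in $\dom h$ and by comparing two values of $h$.
\end{lemma}

\section{Reducing $({\rm V}_{\I}^n)$, $({\rm V}^n(w))$, $({\rm M}_{\ge k}(w))$, and
$({\rm V}_{\ge k})$ to $({\rm C})$}\label{sec:red}

Let $h_1,\dots,h_n$ be M-convex on $\Z^V$, and let $b\in\Z^V$. Take a new element
$*$ and an M-convex function $g$ with $\dom g\subseteq\Z_+^{V\cup\{*\}}$. With a
slack vector $y$ as an additional variable, consider
\begin{equation}\label{eq:slack}
\text{Minimize }\ \sum_{i=1}^n h_i(x_i)+g(y)\qquad\text{subject to }\
\sum_{i=1}^n x_i(v)-y(v)\le b(v)\quad(v\in V).
\end{equation}
This is an instance of $({\rm C})$ in the variable $(x_1,\dots,x_n,-y)$. The $n+1$
copies of $v\in V$ form a block, and $*$ forms a block with the vacuous bound
$b(*)=0$.

Let $z$ be the positive part of $\sum_i x_i-b$. The constraints say that $y\ge z$
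on $V$, so the best choice of $y$ costs
$\hat g(z)=\min\{g(y)\mid y\ge z\text{ on }V\}$. We use two choices of $g$.
\begin{itemize}
\item Let $g_{\I}$ be the indicator function of the bases of $(V,\I)$, with
$y(*)=0$. For $Z\subseteq V$, the value $\hat g_{\I}(Z)$ is $0$ if $Z\in\I$ and
$+\infty$ otherwise.
\item For $c\in\R_+^V$ and $m\in\Z_+$, let $g_{c,m}(y)=\sum_{v\in V}c(v)y(v)$ on
$\{y\ge0\mid y(V)+y(*)=m\}$, and $+\infty$ elsewhere. Every candidate $e'$
satisfies~\eqref{eq:exc}, so $g_{c,m}$ is M-convex. Since $c\ge0$, the value
$\hat g_{c,m}(z)$ is $c(z)$ if $z(V)\le m$ and $+\infty$ otherwise.
\end{itemize}
The problems are now obtained as follows, where $r_i$ is the rank of $f_i$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
\text{problem} & h_1,h_2,\dots & b(v) & g & z\\ \hline
({\rm V}_{\I}^n) & \omega_1,\dots,\omega_n & n-1 & g_{\I} & \bigcap_i X_i\\
({\rm V}^n(w)),\ w\ge0 & \omega_1,\dots,\omega_n & n-1 & g_{w,|V|} & \bigcap_i X_i\\
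({\rm M}_{\ge k}(w)),\ w\le0 & f_1+w,\ \ x\mapsto f_2(-x) & 0 & g_{-w,\,r_1-k}
   & x_1-(x_1\wedge x_2)
\end{array}
\]
The first two rows are immediate. In the third, we may assume $k\le r_1$, as the
problem is otherwise infeasible, and the second variable of~\eqref{eq:slack} is
$-x_2$. The condition $z(V)\le r_1-k$ then reads $(x_1\wedge x_2)(V)\ge k$, and the
linear terms add up to $w(x_1)-w(z)=w(x_1\wedge x_2)$.
Finally, $({\rm V}_{\ge k})$ is $({\rm M}_{\ge k}(0))$ with $f_i=\omega_i$.

In every case $N=(n+1)|V|+1$. For $({\rm M}_{\ge k}(w))$ we can take
$L=\max\{2,r_1,r_2\}$, and Theorem~\ref{thm:C} gives a weakly polynomial algorithm.
For the three problems on valuated matroids we can take $L=N$, so the algorithm is
strongly polynomial.

\section{Solving $({\rm V}_{=k})$ via interpolation}\label{sec:eq}

Find minimizers $X_1$ of $\omega_1$ and $X_2$ of $\omega_2$. If
$|X_1\cap X_2|\le k$, relax the constraint of $({\rm V}_{=k})$ to ``$\ge k$'', and
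otherwise relax it to ``$\le k$''. The relaxation is $({\rm V}_{\ge k})$, or
$({\rm V}_{\I}^2)$ for a uniform matroid, so Section~\ref{sec:red} solves it. If it
is infeasible, so is $({\rm V}_{=k})$.

Otherwise let $(Y_1,Y_2)$ be optimal for the relaxation. By Lemma~\ref{lem:walk},
move $Y_1$ to $X_1$ and then $Y_2$ to $X_2$ by exchanges that never increase the
cost, finding each exchange by trying all pairs. An exchange alters the size of the
intersection by at most one, and $k$ lies between the initial and final sizes. Thus
some pair on the way has intersection of size exactly $k$. Its cost is at most the
optimum of the relaxation, so it is optimal for $({\rm V}_{=k})$.

This completes the derivation of Theorem~\ref{thm:main} from Theorem~\ref{thm:C}.

\section{Solving $({\rm C})$ by raising prices}\label{sec:alg}

\subsection{The algorithm}

For a price vector $p\in\R_+^U$, define the M-convex function
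\[
F_p(y)=F(y)+\sum_{v\in U}p(v)\,y(E_v).
\]
A block $v$ is \emph{slack} for $x$ if $x(E_v)<b(v)$, and its \emph{excess} is
$d(v)=\max\{0,x(E_v)-b(v)\}$. A pair $(x,p)$ is \emph{admissible} if $x$ minimizes
$F_p$ and every slack block has price zero. An admissible pair with $d=0$ solves
$({\rm C})$, because $x$ is then feasible and every feasible $y$ satisfies
\[
F(x)=F_p(x)-p\cdot b\le F_p(y)-p\cdot b\le F(y).
\]
We drive the excess to zero by two kinds of steps. The first removes one unit.

\begin{lemma}\label{lem:unit}
Given an admissible pair with $d\ne0$, we can, with $N^{O(1)}$ operations, either
detect infeasibility or find an admissible pair for which $d(U)$ is smaller by one.
\end{lemma}
\begin{proof}
Let $(x,p)$ be the pair, and fix $s$ with $d(s)>0$. Keeping $x$ fixed, we raise $p$
and grow a tree with root $s$ on a set $S\subseteq U$ of blocks that are not slack
for $x$. Each $u\in S$ carries a minimizer $x_u$ of $F_p$. We have $x_s=x$, and for
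each child $u'$ of $u$,
\begin{equation}\label{eq:child}
x_{u'}=x_u-a+a'\qquad\text{for some }a\in E_u,\ a'\in E_{u'}.
\end{equation}
Hence $x_u$ has the block sums of $x$, except that one unit has moved from $s$ to
$u$. Start with $S=\{s\}$ and repeat the following, where $A=\bigcup_{u\in S}E_u$.

\begin{description}
\item[Step 1:] Compute
\[
\delta=\min\{F_p(x-e+e')-F_p(x)\mid e\in A,\ e'\notin A\}\ \ge0,
\]
with $\min\emptyset=+\infty$. If the prices in $S$ are raised by a real number
$\lambda\in[0,\delta]$, only the exchanges just listed become cheaper, each by
$\lambda$. So $x$ remains a minimizer by Lemma~\ref{lem:walk}, and so does every
$x_u$, because $x_u(A)=x(A)$.

If $\delta=+\infty$, letting $\lambda\to\infty$ gives $y(A)\ge x(A)>b(S)$ for all
$y\in\dom F$, and $({\rm C})$ is infeasible. Otherwise raise the prices in $S$ by
$\delta$. The pair $(x,p)$ stays admissible, and $x-e+e'$ is now a minimizer for
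some $e\in E_t$ and $e'\in E_v$ with $t\in S$ and $v\notin S$.

\item[Step 2:] On the tree path from $s$ to $t$, let $u$ be the last vertex for
which $y=x_u-e+e'$ is a minimizer. If $u=t$, put $x_v=y$. Otherwise let $u'$ be the
next vertex on the path, with $a,a'$ as in~\eqref{eq:child}. Then
\[
y-x_{u'}=\chi_{e'}+\chi_a-\chi_e-\chi_{a'},
\]
and $e'$ differs from $a,e,a'$, which lie in $A$. Applying~\eqref{eq:exc} to the
minimizers $y$ and $x_{u'}$ at $e'$ shows that $x_{u'}-e+e'$ or $x_{u'}-a'+e'$ is a
minimizer. The choice of $u$ excludes the former. The latter equals $x_u-a+e'$, and
we take it as $x_v$.

\item[Step 3:] In both cases $x_v$ is a minimizer obtained from $x_u$ by an
exchange from $E_u$ to $E_v$. If $v$ is not slack for $x$, add it to the tree as a
child of $u$. If it is slack, output $(x_v,p)$.
\end{description}
The output has one unit moved from a block with positive excess to a slack block.
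No block becomes slack, so it is admissible, and $d(U)$ drops by one. There are at
most $|U|\le N$ rounds.
\end{proof}

In the instances arising from valuated matroids, every excess is at most one, and
at most $|V|$ applications of Lemma~\ref{lem:unit} suffice. The second kind of step
deals with large excesses. Put $D=\max_v d(v)$ and $\Phi=\sum_v d(v)^2$.

\begin{lemma}\label{lem:long}
Given an admissible pair with $D\ge2N^2$, we can, with $(N\log L)^{O(1)}$
operations, either detect infeasibility or find an admissible pair for which $\Phi$
is at most $1-1/(4N^4)$ times its present value.
\end{lemma}
\begin{proof}
Let $(x,p)$ be the pair and put $\gamma=D/N$. The set $\{0\}\cup\{d(v)\mid v\in U\}$
has consecutive members $\tau<\tau'$ with $\tau'-\tau\ge\gamma$. Put
\[
S=\{v\mid d(v)\ge\tau'\},\qquad A=\bigcup_{v\in S}E_v,\qquad
\alpha=\Bigl\lfloor\frac{\gamma}{2N}\Bigr\rfloor\ge\frac{\gamma}{4N},\qquad
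\mu(y)=x(A)-y(A).
\]
We shall raise the prices in $S$ until between $\alpha$ and $N\alpha$ units have
left $A$. Raising them by $\lambda\ge0$ turns $F_p$ into $h_\lambda=F_p-\lambda\mu$,
up to a constant. Consider the boxes
\[
Q=\{y\mid y\le x\text{ on }A,\ y\ge x\text{ on }E\setminus A\},\qquad
R=\{y\in Q\mid\|y-x\|_\infty\le\alpha\}.
\]
Call $y\in R\cap\dom F$ \emph{near} if $\mu(y)<\alpha$, and \emph{far} otherwise.

\smallskip\noindent
\emph{Claim. If $\lambda\ge0$ and a near point minimizes $h_\lambda$ over $R$, then
all minimizers of $h_\lambda$ over $R$ are global minimizers.}

A near point $y$ has $\|y-x\|_\infty\le\mu(y)\le\alpha-1$, so every exchange at $y$
that stays in $Q$ stays in $R$. By Lemma~\ref{lem:walk}, a near minimizer over $R$
is therefore a minimizer over $Q$. It remains to see that $Q$ contains a global
minimizer. Take a global minimizer $y$ with $\|y-x\|_1$ least. If $y\notin Q$, then
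$y(e)>x(e)$ for some $e\in A$, or $y(e')<x(e')$ for some $e'\notin A$.
Lemma~\ref{lem:walk}, applied to $F_p$ and this element, gives an exchange that
brings $y$ closer to $x$ and increases neither $F_p(y)$ nor $y(A)$. This
contradicts the choice of $y$ and proves the claim.

\smallskip\noindent
\emph{Finding the price.} We seek $\lambda\ge0$ at which $h_\lambda$ has both a
near and a far minimizer over $R$, using parametric search~\cite{Meg79}. Maintain
$\lambda^-<\lambda^+$, together with a near minimizer at $\lambda^-$ and, if
$\lambda^+$ is finite, a far one at $\lambda^+$. Initially $\lambda^-=0$, with
minimizer $x$, and $\lambda^+=+\infty$.

Run the algorithm of Lemma~\ref{lem:min} on $h_\lambda$ restricted to $R$, starting
from $x$ and leaving $\lambda\in(\lambda^-,\lambda^+)$ unspecified. Each comparison
is between two affine functions of $\lambda$. If they cross inside the interval,
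minimize over $R$ at the crossing value by a separate run, and make this value the
new $\lambda^-$ or $\lambda^+$ according as the minimizer found is near or far. The
comparison now has the same outcome throughout the interval, and the main run
continues. Its output $y$ minimizes $h_\lambda$ over $R$ for all $\lambda$ in the
final interval and, by continuity, at its finite endpoints.

If $y$ is far, take $\lambda=\lambda^-$. If $y$ is near and $\lambda^+$ is finite,
take $\lambda=\lambda^+$. In the remaining case, the claim shows that $y$ is a global
minimizer of $h_\lambda$ for all large $\lambda$, so it maximizes $\mu$ on $\dom F$.
Then every $y'\in\dom F$ has $y'(A)>x(A)-\alpha\ge b(S)$, and $({\rm C})$ is
infeasible.

\smallskip\noindent
\emph{Progress.} Raise the prices in $S$ by $\lambda$, and replace $x$ by the far
minimizer $x'$, which is a global minimizer by the claim. Put $m=\mu(x')$, so that
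$\alpha\le m\le N\alpha\le\gamma/2$. Since $x'\in Q$, the block sums in $S$ fall and
the others rise, by $m$ in total on each side. As $m<\tau'$, no block becomes slack,
and the new pair is admissible. The old excesses are at least $\tau'$ in $S$ and at
most $\tau$ outside $S$. Hence $\Phi$ decreases by at least
\[
m(2\tau'-m)-m(2\tau+m)\ \ge\ 2m(\gamma-m)\ \ge\ \alpha\gamma\ \ge\
\frac{D^2}{4N^3}\ \ge\ \frac{\Phi}{4N^4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Start with $p=0$ and a minimizer $x$ of $F$, found by Lemma~\ref{lem:min}. This
pair is admissible and has $\Phi\le N(N+1)^2L^2$. Unless infeasibility is detected,
$O(N^4\log(NL))$ applications of Lemma~\ref{lem:long} bring $D$ below $2N^2$, and
fewer than $2N^3$ applications of Lemma~\ref{lem:unit} then give $d=0$.

Every price increment, including the trial values of $\lambda$, has the form
$(F_p(y)-F_p(y'))/j$ with $y,y'\in\dom F$ and an integer $1\le j\le2NL$. Write
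rational prices over a common denominator. One update then lengthens them by an
additive amount polynomial in $N$, $\log L$, and the encoding length of the values
of $F$. Thus all encoding lengths remain polynomial.
\end{proof}

\subsection{Relation to earlier work}\label{sec:relation}

Disjoint copies of the ground set already appear in~\cite{LPT,IT}, as does the
passage from $|X_1\cap X_2|$ to $|X_1\setminus X_2|$. The slack vector
in~\eqref{eq:slack} does the work of the auxiliary matroid, the laminar convex
function, and the flow network of~\cite{IT}. Section~\ref{sec:eq} shortens an
argument of V\'egh, recorded and extended in~\cite[Appendix B]{IT}. That argument
solves both relaxations and interpolates between minimizers.

Lemma~\ref{lem:unit} is a Hungarian-type step, closest to the primal-dual algorithms
of Frank~\cite{Fra81} and Murota~\cite{Mur96}. Those algorithms perform all the
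exchanges of an augmenting path at once, which requires a separate lemma. Here each
tree vertex stores a whole solution, and one use of~\eqref{eq:exc} extends the tree.
Single exchanges are also used in push-relabel methods~\cite{FM12}. Raising the
prices of an overdemanded set is the principle of ascending
auctions~\cite{GS00,ENP}.

In Lemma~\ref{lem:long}, the squared excess and the cut at a gap in the sorted
excesses are taken from algorithms for linear markets, by Devanur, Papadimitriou,
Saberi, and Vazirani~\cite{DPSV08} and by Duan and Mehlhorn~\cite{DM15}. The claim
in its proof rests on the familiar substitutes property of M-convex functions.
Shioura~\cite{Shi18} studies the related problem of minimizing an M-convex function
with one prescribed partial sum.

\section{Discussions}\label{sec:disc}

The sign conditions in Theorem~\ref{thm:main} enter at a single point, the formula
for $\hat g_{c,m}$. They are the same condition $c\ge0$, which says that surplus
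slack never lowers the cost. Without them, $({\rm V}^n(w))$ and
$({\rm M}_{\ge k}(w))$ are NP-hard~\cite[Theorem 2]{IT}.

We have aimed at a short proof of Theorem~\ref{thm:main}, and do not claim to match
the explicit running times that~\cite{IT} obtains from~\cite{Mur96}. On the other
hand, our operation count for $({\rm M}_{\ge k}(w))$ depends only on $|V|$ and the
logarithms of the ranks, and it holds for arbitrary real costs.

\end{document}
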